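# A NECESSARY AND SUFFICIENT CONDITION FOR THE WEAK CONVERGENCE OF TURNBULL'S ESTIMATOR WITH DOUBLY CENSORED DATA

Claude

*Autonomous unpublished manuscript*

The nonparametric maximum likelihood estimator of a continuous lifetime distribution under double censoring is studied, assuming only that the probability of an exact observation is locally bounded away from zero. We give an explicit necessary and sufficient condition for its weak convergence on the whole half-line. When the condition holds the estimator is efficient, and when it fails no regular estimator exists. With no condition at the ends of the support, we also prove efficiency at interior points, weighted weak convergence and a distribution-free exponential inequality, and we determine the asymptotic uniform risk up to universal constants. The proofs localize the forward and reverse comparisons by which Patilea and Rolin bounded Turnbull's estimator.

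**1. Introduction.** Suppose that a lifetime $T$, with distribution function $F$, is recorded exactly only if it falls in an independent random window $(L,R]$. Otherwise one learns the nearest end of the window and on which side $T$ lies. This is the double censoring model of Turnbull [10], and the usual estimator of $F$ is the nonparametric maximum likelihood estimator $F_n$. The probability $K(t)$ that the window contains $t$ typically tends to zero at both ends of the support, because few subjects are under observation very early or very late. The classical limit theorems [2, 6] restrict the censoring near these ends. To our knowledge, it has remained open whether such restrictions are needed, and for which laws $\sqrt n(F_n-F)$ converges weakly in the supremum norm.

We answer both questions. No restriction at the ends is needed for efficiency at interior points, or for the weak convergence of $\sqrt nK(F_n-F)$. Without the weight, the answer depends on the number $N(v)$ of disjoint intervals on which both the exact and the censored observations carry information at most $1/v$. Weak convergence holds if and only if $v\log(1+N(v))\to0$ as $v\downarrow0$. This is implied by $\int dF/K<\infty$ and is strictly weaker.

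In Section 2 we define the model and the function $N$. In Section 3 we discuss earlier work and the idea we take from Patilea and Rolin [9]. Section 4 contains the forward and reverse bounds, from which we derive exponential inequalities in Section 5. Sections 6 and 7 treat asymptotic normality in the interior and on the whole half-line.

**2. The latent model and the estimator.** Let $T$ be finite and nonnegative with continuous distribution function $F$, and put $S=1-F$. (Atoms are discussed at the end of the paper.) The pair $(L,R)$ is independent of $T$, with $L$ finite and $0\le L\le R\le\infty$. Its marginal laws $F_L,F_R$ are arbitrary. We observe $n$ independent copies of $(Y,A)$, where $Y=\max[\min(T,R),L]$ and $A=0,1,2$ according as $L<T\le R$, $R<T$ or $T\le L$. The subdistributions $H_k(dt)=P(Y\in dt,A=k)$ satisfy

$$
dH_0=K\,dF,\qquad dH_1=S\,dF_R,\qquad dH_2=F\,dF_L,\tag{1}
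$$

where
$$K(t)=P(L<t\le R)=1-F_L[t,\infty]-F_R[0,t).$$
The function $K$ is left-continuous with total variation at most 2. Let $I=\{0<F<1\}=(\tau_0,\tau_1)$. Our only assumption on the censoring, in force throughout, is that

$$
K\text{ is bounded away from zero on each compact subset of }I.\tag{2}
$$

Define two locally finite measures on $I$, of which the first has no atoms:
$$
d\rho=\frac{dF}{K},\qquad d\mu=\frac{dF_L}{F}+\frac{dF_R}{S}.
$$
For $v>0$, a *$v$-gap* is an open interval $B\subset I$ with $\rho(B)\ge v$ and $\mu(B)\le1/v$. Let $N(v)\le\infty$ be the largest number of disjoint $v$-gaps, and set
$$
\Gamma=\sup_{v>0}v\log(1+N(v)).
$$
The condition for weak convergence will be

$$
\lim_{v\downarrow0}v\log(1+N(v))=0.\tag{3}
$$

Cutting gaps into pieces gives $N(w)\ge\lfloor v/w\rfloor N(v)$ for $w\le v$. Under (3), therefore, $N$ is finite everywhere and vanishes for large $v$. Also $N(v)\le\rho(I)/v$. Hence $\Gamma\le\int dF/K$, and (3) holds when this integral is finite.

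Let $P$ be the law of $(Y,A)$, and let $P_n$ and $H_{kn}$ be the empirical versions of $P$ and $H_k$. The estimator $F_n$ is any measurable choice of a distribution on $[0,\infty]$ maximizing
$$
\int\log F_n\{t\}\,H_{0n}(dt)+\int\log S_n\,dH_{1n}+\int\log F_n\,dH_{2n},
$$
where $S_n=1-F_n$. Put
$$
K_n(t)=1-\int_{[t,\infty]}\frac{dH_{2n}}{F_n}-\int_{[0,t)}\frac{dH_{1n}}{S_n}.
$$
We use only the following standard properties of $F_n$ (see, e.g., [8]).

LEMMA 2.1. *We have $K_n\ge0$ and $K_n\,dF_n=dH_{0n}$.*

PROOF. Moving $F_n$ toward the point mass at $t$ cannot increase the likelihood. This gives $H_{0n}\{t\}/F_n\{t\}\le K_n(t)$, with $0/0=0$. By Fubini's theorem both sides have the same $F_n$-integral, so they agree $F_n$-almost everywhere. $\square$

We write
$$\Delta=F_n-F,\qquad J=K_n-K,$$
and $\|\cdot\|$ for the supremum norm. By monotonicity, $\|\Delta\|=\sup_I|\Delta|$. The letters $C,c$ denote positive universal constants that may change from line to line. Weak convergence is in the sense of [11], with a tight limit.

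**3. Comparisons with earlier results.** Strong consistency was proved by Chang and Yang [3]. Chang [2] obtained weak convergence on a bounded interval, under restrictions on where censoring may occur. Gu and Zhang [6] proved consistency under positivity of $K$. They proved weak convergence and efficiency under a further integrability condition on the censoring laws near the ends of the support. Their norm is weighted by $K$, so it controls the supremum norm when $K$ stays away from zero. Yu and Li [13] treated discrete lifetimes and lifetimes observable only on a subinterval. These papers cover general self-consistent estimators. Our results concern the maximum likelihood estimator, since we use the inequality $K_n\ge0$.

More is known under right censoring alone, where $F_n$ is explicit. Gill [4] and Ying [12] proved weak convergence on the whole line when $\int dF/K<\infty$. Bitouzé, Laurent and Massart [1] gave a distribution-free exponential bound for $\sqrt n\|K\Delta\|$. Theorems 7.1 and 5.1 extend these results to double censoring, although we do not seek sharp constants. The integral condition is not necessary: the example in Section 7 shows that censored observations can make up for a polynomial shortage of exact ones.

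Our method starts from Section 4 of [9]. There the hazard measure of $T$ is written as $dH_0/(SK)$ and its reverse hazard measure as $dH_0/(FK)$. Each denominator is then bounded by an explicit functional of the data. Integrating forward in one case and backward in the other encloses Turnbull's estimator without solving its equations. These enclosures do not in general shrink to $F$.

We make a comparison of the same kind, but only on an interval where $F_n\ge F+\eta$. On such an interval the increments of $K_n$ have an explicit upper bound. Depending on the value of $K_n$ at one point, either forward or backward integration then controls $F_n$ at the scale $\eta$. Localizing optimality conditions between crossing points is also familiar from the theory of current status data [5].

**4. Forward and reverse bounds.** Write $P(f;B)=E[f(Y,A)\mathbb 1_{\{Y\in B\}}]$, and similarly for $P_n$. An interval may be a single point, and $Q^\circ$ denotes the interior of $Q$.

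LEMMA 4.1. *Let $|f|\le M$ and $x>0$, and let $Q$ be an interval with $P(f^2;Q^\circ)\le Mx$. Outside an event of probability at most $Ce^{-cnx/M}$, every interval $B$ with an endpoint in $Q$ satisfies*
$$
|(P_n-P)(f;B)|\le x+P(f^2;B)/M.
$$

PROOF. For $k\ge1$, let $U_k$ be the union of those $B$ with $P(f^2;B)<kMx$. Their parts strictly to the left of the closure of $Q$ are nested, and so are their parts strictly to the right. Counting these two parts, the two endpoints of $Q$ and $Q^\circ$, we get $P(f^2;U_k)\le5kMx$.

Let $Z_k$ be the supremum of $n|(P_n-P)(f;B\cap U_k)|$ over all intervals $B$. Symmetrize, order the observations by $Y$ and apply Lévy's maximal inequality. For $0<4\theta M\le1$ this gives
$$
Ee^{\theta Z_k}\le4\{P\cosh(4\theta f\mathbb 1_{U_k})\}^n\le4\exp(80n\theta^2kMx).
$$
With $\theta=1/(160M)$, we find $P(Z_k>nkx)\le4e^{-nkx/(320M)}$. If $B$ violates the asserted inequality, then $Z_k>nkx$ for the least $k$ with $P(f^2;B)<kMx$. Now sum over $k$, noting that the assertion is trivial when $nx\le M$. $\square$

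For $\eta>0$, put $d\mu_\eta=dF_L/(F+\eta)+dF_R/S$ on $[0,\tau_1)$. On $I$ we have $\mu_\eta\le\mu$, and $\mu_\eta\ge\mu/2$ where $F\ge\eta$.

PROPOSITION 4.2. *Let $\eta,v>0$, let $Q\subset I$ be an interval with $\mu(Q^\circ)\le2/v$, and let $\sup Q\le t'\le\tau_1$. Suppose that for every $t\in Q$ we have $\rho(t,t')\le2v$, and either $t'=\tau_1$ or $\mu_\eta[t,t']\ge1/(2v)$. Then*
$$
P\Big(\sup_Q\Delta>3\eta\Big)\le Ce^{-cn\eta^2/v}.
$$

PROOF. Put $j=\eta/(16v)$. We apply Lemma 4.1 to three deterministic functions, in which $F$, $S$ and $K$ are evaluated at $Y$:
$$
\begin{aligned}
f_0&=\frac{\mathbb 1_{\{A=2\}}}{F+\eta}-\mathbb 1_{\{A=1,\,S\ge\eta\}}\frac{1+\eta/S}{S},&&M=128/\eta,\quad x=j;\\
f_1&=\frac{\mathbb 1_{\{A=0\}}}{K+j},&&M=1/j,\quad x=\eta;\\
f_2&=\frac{\mathbb 1_{\{A=0,\,Y\le t'\}}}{K+3j}+\mathbb 1_{\{A=0,\,Y>t',\,K\ge j\}}\frac{1+j/K}{K},&&M=4/j,\quad x=\eta.
\end{aligned}
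$$
By (1), $P(f_0^2;B)\le4\mu_\eta(B)$, and $P(f_i^2;Q)\le\rho(Q)\le2v$ for $i=1,2$. So the lemma applies, and the three exceptional events have total probability at most $Ce^{-cn\eta^2/v}$. We work outside them.

Take $t\in Q$ with $\Delta(t)>\eta$. The function $\Delta$ is right-continuous and jumps only upward. With the convention $\Delta(0-)=0$, there are thus $a\le t<b<\tau_1$ such that
$$
\Delta\ge\eta\text{ on }[a,b],\qquad\Delta(a-)\le\eta,\qquad\Delta(b)=\eta.
$$
On $[a,b]$ we have $F_n\ge F+\eta$ and $0\le S_n\le S-\eta$, so $1/S_n\ge(1+\eta/S)/S$. Let $a\le s\le s'\le b$, with one of $s,s'$ equal to $t$. Then

$$
\begin{aligned}
J(s')-J(s)&=\int_{[s,s')}\Big(\frac{dH_{2n}}{F_n}-dF_L-\frac{dH_{1n}}{S_n}+dF_R\Big)\\
&\le(P_n-P)(f_0;[s,s'))-\eta\,\mu_\eta[s,s')\\
&\le j-\frac\eta2\,\mu_\eta[s,s').
\end{aligned}\tag{4}
$$

*The forward bound.* Suppose $J(t)\ge2j$. By (4), $K_n\ge K+j$ on $B=[a,t]$, so Lemma 2.1 gives $F_n(B)\le P_n(f_1;B)$. Moreover,
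$$
P(f_1;B)=F(B)-j\int_B\frac{dF}{K+j},\qquad P(f_1^2;B)\le\int_B\frac{dF}{K+j}.
$$
Hence $F_n(B)\le F(B)+\eta$, and $\Delta(t)\le\Delta(a-)+\eta\le2\eta$.

*The reverse bound.* Suppose $J(t)<2j$. Split $B=(t,b]$ into $B_1=B\cap(t,t']$ and $B_2=B\setminus B_1$. By (4) and the hypothesis on $t'$,
$$
K_n\le K+3j\text{ on }B_1,\qquad K_n\le K-j\text{ on }B_2.
$$
Since $K_n\ge0$, we have $K\ge j$ on $B_2$. It follows that $f_2(\cdot,0)K_n\le1$ on $B$, so $F_n(B)\ge P_n(f_2;B)$. Also
$$
P(f_2;B)\ge F(B)-3j\rho(B_1)+j\rho(B_2),\qquad P(f_2^2;B)\le\rho(B_1)+4\rho(B_2).
$$
Therefore $F_n(B)\ge F(B)-\eta-\frac{13}4j\rho(B_1)\ge F(B)-2\eta$, and $\Delta(t)\le\Delta(b)+2\eta=3\eta$. $\square$

A variant is needed when $K$ does not vanish at the left endpoint.

LEMMA 4.3. *The conclusion of Proposition 4.2 also holds for $Q=(\tau_0,s]$ if $\rho(Q)\le v$, $\mu(Q)\le2/v$ and $K\ge\eta/v$ on $Q$.*

PROOF. Keep $j$ and $f_0$, define $f_2$ with $t'=\tau_0$, and replace $f_1$ by $f_3=\mathbb 1_{\{A=0,\,Y\in Q\}}/(K-3j)$. Both $P(f_2^2;Q)$ and $P(f_3^2;Q)$ are at most $4v$. So Lemma 4.1 applies with the same values of $M$ and $x$, and (4) remains valid.

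If $J(t)\le-2j$, then $K_n\le K-j$ on $(t,b]$, and the reverse bound applies with $B_1$ empty.

Otherwise $K_n\ge K-3j\ge13j$ on $[a,t]\cap I$. Almost surely, any observation in $[0,\tau_0]$ is right-censored. If $a\le\tau_0$, this gives $K_n\ge K_n(\tau_0+)>0$ on $[0,\tau_0]$, and then $F_n(\tau_0)=0$ by Lemma 2.1. In all cases,
$$
F_n[a,t]\le P_n(f_3;[a,t])\le F[a,t]+6jv+\eta+4jv\le F[a,t]+2\eta.
$$
Thus $\Delta(t)\le3\eta$. $\square$

Reversing time exchanges $F$ with $S$, left with right censoring, and $\Delta$ with $-\Delta$. It preserves $\rho$, $\mu$ and $N$. Both results therefore have mirror images for $-\Delta$. To respect the convention on ties, the mirror proof uses an interval $[a,b)$ on which $\Delta\le-\eta$, with $\Delta(a)=-\eta\le\Delta(b)$, and separates the two cases according to $J(t+)$. We use this symmetry below without further comment.

**5. Exponential inequalities.** The bounds of this section hold for every sample size.

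THEOREM 5.1. *For all $n\ge1$ and $\lambda>0$,*

$$
P(\sqrt n\|F_n-F\|>\lambda)\le Ce^{-c\lambda^2/\Gamma},\tag{5}
$$

$$
P\Big(\sqrt n\sup_IK|F_n-F|>\lambda\Big)\le Ce^{-c\lambda^2}.\tag{6}
$$

We first cover $I$ by sets to which Proposition 4.2 applies. For $t\in I$ and $v>0$, let $t^v=\sup\{s\in[t,\tau_1]:\rho(t,s)\le v\}$. Call $v$ *admissible* at $t$ if $t^v=\tau_1$ or $\mu[t,t^v]\ge1/v$. Admissibility is preserved when $v$ increases, and it fails for small $v$.

The value $2S(t)/K(t)$ is admissible. Indeed, let $t'=\tau_1\wedge\inf\{s>t:K(s)<K(t)/2\}$. Then

$$
\rho(t,t')\le\frac{2S(t)}{K(t)},\qquad\text{and}\qquad t'=\tau_1\ \text{ or }\ F_R[t,t']\ge\frac{K(t)}2.\tag{7}
$$

Let $v_+(t)$ be the smallest admissible number of the form $2^k$, $k\in\mathbb Z$, and let $v_-(t)$ be its mirror image. From (7), the same argument to the left of $t$, and the definition, we obtain

$$
v_+(t)\le\frac{4S(t)}{K(t)},\qquad v_-(t)\le\frac{4F(t)}{K(t)},\qquad v_+(s)\le2\{\rho(s,t)+v_+(t)\}\quad(s<t).\tag{8}
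$$

Let $r(t)$ be the signed $\rho$-distance from a fixed point of $I$ to $t$. For each $v=2^k$, divide $I$ into the *cells* $\{lv/4\le r<(l+1)v/4\}$, $l\in\mathbb Z$. A *$v$-block* is a nonempty intersection of such a cell with $\{v_+=v\}$. The blocks partition $I$.

LEMMA 5.2. *There are at most $N(v/4)$ $v$-blocks. Each $v$-block $D$ satisfies $\sup D<\tau_1$, its convex hull has $\mu$-measure at most $2/v$, and for every $\eta>0$,*

$$
P\big(\Delta(t)>3\eta\text{ for some }t\in D\text{ with }F(t)\ge\eta\big)\le Ce^{-cn\eta^2/v}.\tag{9}
$$

PROOF. If $t\in D$, then $v/2$ is not admissible at $t$. Thus $t^{v/2}<\tau_1$ and $\mu[t,t^{v/2}]<2/v$. The interval $[t,t^{v/2}]$ contains the part of the cell to the right of $t$, as well as the whole of the next cell. This proves the claims on $\sup D$ and on the hull. It also shows that the interior of the next cell is a $(v/4)$-gap, which gives the count.

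For (9), let $Q$ be the convex hull of $D\cap\{F\ge\eta\}$ and let $t'=(\sup Q)^v$. Since $v$ is admissible on $D$, Proposition 4.2 applies. $\square$

PROOF OF THEOREM 5.1. By symmetry it suffices to treat upper deviations. For (5), take $\eta=\lambda/(4\sqrt n)$, which we may assume to be less than 1. If $F(t)<\eta=F(s)$, then $\Delta(t)\le\Delta(s)+\eta$. So Lemma 5.2 gives
$$
P(\sqrt n\sup\Delta>\lambda)\le C\sum_{v=2^k}N(v/4)e^{-c\lambda^2/v}.
$$
We have $N(v/4)\le e^{4\Gamma/v}$, and $N(v/4)=0$ if $v>4\Gamma/\log2$. This proves (5) when $\lambda^2/\Gamma$ exceeds a universal constant. Otherwise (5) is trivial.

For (6), fix $\kappa\in\{1/2,1/4,\ldots\}$ and take $\eta=\lambda/(8\kappa\sqrt n)$, again assumed less than 1. A $v$-block meeting $\{K>\kappa\}$ has $v\le4/\kappa$ by (8). Unless its cell is cut off by $\tau_0$, either that cell has $F$-measure at least $\kappa v/8$ or $K$ varies on it by at least $\kappa/2$. So there are at most $1+8/(\kappa v)+4/\kappa$ such blocks, and we apply (9) to each.

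It remains to treat the points of $I$ with $K>\kappa$ and $F<\eta$, if there are any. Their supremum $t^*$ satisfies $K(t^*)\ge\kappa$, and $\Delta\le\Delta(t^*)+\eta$ at each of them. By (7), Proposition 4.2 applies to $Q=\{t^*\}$ with $v=2/\kappa$. Adding the bounds yields

$$
\begin{aligned}
P\Big(\sqrt n\sup_{I\cap\{\kappa<K\le2\kappa\}}K|\Delta|>\lambda\Big)
&\le C\sum_{v=2^k\le4/\kappa}\Big(\frac1{\kappa v}+\frac1\kappa\Big)e^{-c\lambda^2/(\kappa^2v)}\\
&\le\frac C\kappa e^{-c\lambda^2/\kappa}
\end{aligned}\tag{10}
$$

for $\lambda^2\ge\kappa$. Summing over $\kappa$ proves (6) for $\lambda\ge1$, which suffices. $\square$

Call $\tau_0$ *negligible* if, for every $\lambda>0$,
$$
\lim_{s\downarrow\tau_0}\limsup_{n\to\infty}P\Big(\sqrt n\sup_{(\tau_0,s]}|\Delta|>\lambda\Big)=0.
$$
Negligibility of $\tau_1$ is defined symmetrically.

LEMMA 5.3. (i) *On each compact subset of $I$, $\sup|\Delta|=O_P(n^{-1/2})$.*

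(ii) *An endpoint near which $\rho$ is finite is negligible.*

(iii) *Under* (3), *both endpoints are negligible.*

PROOF. It suffices to treat upper deviations, at both endpoints. For an interval $E\subset I$, let $\Sigma(E,\lambda)$ be the sum of $e^{-\lambda^2/v}$ over all $v$ and all $v$-blocks meeting $E$. As in the proof of (5),
$$
\limsup_nP\Big(\sqrt n\sup_E\Delta>\lambda\Big)\le C\,\Sigma(E,c\lambda).
$$
Under (3), $\Sigma(I,\lambda)<\infty$ for all $\lambda>0$. If $\rho(E)<\infty$, then $v_+$ is bounded on $E$ and at most $2+4\rho(E)/v$ of the $v$-blocks meet $E$. So $\Sigma(E,\lambda)<\infty$ in this case as well. Letting $\lambda\to\infty$ proves (i).

For (ii) and (iii), let $E$ shrink to an endpoint. If no single block accumulates at that endpoint, then $\Sigma(E,\lambda)\to0$ by dominated convergence. By Lemma 5.2, no block accumulates at $\tau_1$. Nor does a block accumulate at $\tau_0$ if $\rho$ or $\mu$ is infinite near $\tau_0$.

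Suppose that both measures are finite near $\tau_0$. Then $K(\tau_0+)>0$, since otherwise $K(t)\le F_L(\tau_0,t)\le F(t)\mu(\tau_0,t)$, which would make $\rho$ infinite. Given $v>0$, Lemma 4.3 now applies with $\eta=\lambda/(3\sqrt n)$, for $s$ close to $\tau_0$ and all large $n$. It gives the bound $Ce^{-c\lambda^2/v}$, and we let $v\downarrow0$. $\square$

**6. Asymptotic normality in the interior.** Let $\mathcal D$ be the space of continuous functions $g$ that vanish outside a compact subset of $I$ and satisfy $dg=q\,d\rho$ with $q$ bounded. For small $|\theta|$, $F+\theta g$ is a distribution function. By (1), the corresponding law of $(Y,A)$ has density $1+\theta\ell_g$ with respect to $P$, where
$$
\ell_g(y,0)=\frac{q(y)}{K(y)},\qquad\ell_g(y,1)=-\frac{g(y)}{S(y)},\qquad\ell_g(y,2)=\frac{g(y)}{F(y)}.
$$
These scores are bounded and centered, and
$$
\|g\|_{\mathcal H}^2:=P\ell_g^2=\int q^2\,d\rho+\int g^2\,d\mu.
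$$
Let $\mathcal H$ be the completion of $\mathcal D$, and extend $g\mapsto\ell_g$ to it by isometry.

Fix $t\in I$ and put $v=v_+(t)$. For $g\in\mathcal D$, some $s\in[t,t^v]$ satisfies $g(s)^2\le v\|g\|_{\mathcal H}^2$. By the Cauchy–Schwarz inequality, $|g(t)|\le2\sqrt v\,\|g\|_{\mathcal H}$. Hence there is $G_t\in\mathcal H$ with $\langle G_t,g\rangle_{\mathcal H}=g(t)$ for all $g\in\mathcal D$. This says that $\ell_{G_t}$ is the efficient influence function for $F(t)$ along the above submodels, in which the censoring law is held fixed. Let $W$ be the centered Gaussian process on $I$ with covariance $\langle G_s,G_t\rangle_{\mathcal H}$.

THEOREM 6.1. *For every $t\in I$,*
$$
F_n(t)-F(t)=(P_n-P)\ell_{G_t}+o_P(n^{-1/2}).
$$
*Moreover, $\sqrt n(F_n-F)\rightsquigarrow W$ in $\ell^\infty[a,b]$ for every $[a,b]\subset I$, and $\sqrt nK(F_n-F)\rightsquigarrow KW$ in $\ell^\infty(I)$.*

PROOF. *Step 1: linear equations.* Fix $[a,b]\subset I$ with $\rho(a,t)>0$ and $\rho(t,b)>0$. By Lemma 2.1 and (1), on this interval

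$$
dJ=d\alpha_n-\Delta\,d\mu_n,\qquad d\Delta=d\beta_n-J\,d\rho_n,\tag{11}
$$

where
$$
\begin{aligned}
d\alpha_n&=\frac{d(H_{2n}-H_2)}F-\frac{d(H_{1n}-H_1)}S,&\qquad d\mu_n&=\frac{dH_{2n}}{FF_n}+\frac{dH_{1n}}{SS_n},\\
d\beta_n&=\frac{d(H_{0n}-H_0)}K,&d\rho_n&=\frac{dF_n}K.
\end{aligned}
$$
The processes $\sqrt n\alpha_n$ and $\sqrt n\beta_n$, started at $a$, converge weakly by Donsker's theorem. By Lemma 5.3(i), $\sup_{[a,b]}|\Delta|=O_P(n^{-1/2})$. Since $1/K$ has bounded variation on $[a,b]$, it follows that $\mu_n-\mu$ and $\rho_n-\rho$ tend to zero in probability, uniformly over subintervals.

The first equation in (11) shows that the oscillation of $J$ is $O_P(n^{-1/2})$. The second shows that $\int_{(a,b]}J\,d\rho_n=O_P(n^{-1/2})$. Hence $\sup_{[a,b]}|J|=O_P(n^{-1/2})$. The second equation now implies that $\sqrt n\Delta$ is asymptotically equicontinuous on $[a,b]$ for the semimetric $|F(s)-F(s')|$.

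*Step 2: the Green function of $[a,b]$.* Let $\varphi,\psi\ge0$ be the solutions, obtained by iteration, of the Volterra equations
$$
\varphi(s)=\int_a^s\Big(1+\int_{[a,u)}\varphi\,d\mu\Big)\rho(du),\qquad
\psi(s)=\int_s^b\Big(1+\int_{[u,b)}\psi\,d\mu\Big)\rho(du).
$$
Let $g(s)$ be a positive multiple of $\varphi(s\wedge t)\psi(s\vee t)$ on $[a,b]$, and zero elsewhere. Then $dg=q\,d\rho$, where $q$ is left-continuous, positive and nondecreasing on $[a,t]$, and negative and nondecreasing on $(t,b]$. Choose the multiple so that
$$dq=g\,d\mu-\delta_t\quad\text{on }[a,b),$$
with $\delta_t$ the unit mass at $t$.

Integration by parts gives $\langle g,k\rangle_{\mathcal H}=k(t)$ for each $k\in\mathcal D$ vanishing outside $(a,b)$. Thus $g$ is the projection of $G_t$ on the closed span of these functions. Consequently $g(t)\le\|G_t\|_{\mathcal H}^2$, and $g\to G_t$ in $\mathcal H$ as $[a,b]\uparrow I$. Since $q(t)-q(t+)\le1$, the monotonicity of $q$ gives

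$$
|q(a)|\le1\wedge\frac{\|G_t\|_{\mathcal H}^2}{\rho(a,t)},\qquad|q(b)|\le1\wedge\frac{\|G_t\|_{\mathcal H}^2}{\rho(t,b)}.\tag{12}
$$

Apply integration by parts to $gJ+q\Delta$ and use (11). We obtain

$$
\begin{aligned}
\Delta(t)={}&(P_n-P)\ell_g+q(a)\Delta(a)-q(b)\Delta(b)\\
&-\int_{[a,b)}g\Delta\,d(\mu_n-\mu)-\int_{(a,b]}qJ\,d(\rho_n-\rho).
\end{aligned}\tag{13}
$$

Both integrals are $o_P(n^{-1/2})$. To see this, fix $\varepsilon>0$ and approximate $\sqrt n\alpha_n$ and $\sqrt n\beta_n$ by step functions on a fixed finite partition. By (11), with probability at least $1-\varepsilon$ for large $n$, each of $\sqrt ng\Delta$ and $\sqrt nqJ$ is uniformly within $\varepsilon$ of a function whose supremum and variation are bounded independently of $n$. The integrals of these approximants tend to zero by Step 1. The errors are at most $\varepsilon$ times the total masses of $\mu_n+\mu$ and $\rho_n+\rho$.

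*Step 3: the boundary terms.* We claim that, along some sequence $a\downarrow\tau_0$ and uniformly in $b$,

$$
\limsup_nP\big(\sqrt n|q(a)\Delta(a)|>\varepsilon\big)\to0\qquad\text{for all }\varepsilon>0.\tag{14}
$$

If $\rho(\tau_0,t)<\infty$, this follows from (12) and Lemma 5.3(ii).

Suppose $\rho(\tau_0,t)=\infty$. By (12), (9) and the mirror image of (9), it suffices that $v_\pm(a)/\rho(a,t)^2\to0$ along the sequence. For $v_+$ this follows from the last inequality in (8). For $v_-$, take $s<t$ with $\rho(s,t)>0$. Then
$$
\int_{\tau_0}^s\frac{F(a)}{K(a)\rho(a,t)^2}\,\frac{F(da)}{F(a)}=\frac1{\rho(s,t)}<\infty,\qquad\text{while}\qquad\int_{\tau_0}^s\frac{dF}F=\infty.
$$
So $F(a)/\{K(a)\rho(a,t)^2\}\to0$ along a sequence, and (8) proves the claim. The term at $b$ is symmetric.

In (13), let $n\to\infty$ and then let $[a,b]\uparrow I$ along these sequences. Since $\ell_g\to\ell_{G_t}$ in $L^2(P)$, the asserted expansion follows. Together with Step 1, it gives weak convergence on compact intervals.

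*Step 4: the weighted process.* The function $K$ has a limit at each endpoint of $I$. If this limit is positive, then $\rho$ is finite nearby and the endpoint is negligible. If it is zero, sum (10) over $\kappa\le\kappa_0$ and let $\kappa_0\downarrow0$. In both cases $\sqrt nK\Delta$ is uniformly small in probability on small neighborhoods of the endpoint. It is therefore asymptotically tight in $\ell^\infty(I)$, and its finite-dimensional distributions converge. $\square$

**7. Weak convergence on the whole half-line.** A sequence of estimators $\widetilde F_n$ is called *regular* if, when the lifetime distribution is $F+g/\sqrt n$, the process $\sqrt n(\widetilde F_n-F)-g$ converges weakly in $\ell^\infty[0,\infty]$ to a limit whose law does not depend on $g\in\mathcal D$.

THEOREM 7.1. *The following statements are equivalent:*

(i) *$\sqrt n(F_n-F)$ converges weakly in $\ell^\infty[0,\infty]$;*

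(ii) *a regular sequence of estimators of $F$ exists;*

(iii) *$v\log(1+N(v))\to0$ as $v\downarrow0$.*

*When they hold, $F_n$ is regular and efficient, and the limit is $W$ extended by zero outside $I$. In particular, this is so if $\int dF/K<\infty$.*

THEOREM 7.2. *We have*
$$
c\sqrt\Gamma\le\liminf_nE\sqrt n\|F_n-F\|\le\sup_nE\sqrt n\|F_n-F\|\le C\sqrt\Gamma.
$$
*If $\Gamma=\infty$, then $\sqrt n\|F_n-F\|\to\infty$ in probability. Moreover, any estimators $\widetilde F_n$ satisfy*
$$
\sup_{\mathcal G\subset\mathcal D\text{ finite}}\ \liminf_n\ \max_{g\in\mathcal G}E_{F+g/\sqrt n}\big\|\sqrt n(\widetilde F_n-F)-g\big\|\ge c\sqrt\Gamma.
$$

The lower bounds use two forms of Sudakov's minoration ([7], Theorem 3.18 and Corollary 3.19). First, $m$ centered jointly Gaussian variables at mutual $L^2$-distances at least $\delta$ have expected maximum at least $c\delta\sqrt{\log m}$. Second, if a Gaussian process has a tight version in $\ell^\infty$, then the largest size $m(\delta)$ of such a family among its coordinates satisfies $\delta^2\log m(\delta)\to0$ as $\delta\downarrow0$. The next lemma supplies the families.

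LEMMA 7.3. *Given $m$ disjoint $v$-gaps, there are $t_1,\ldots,t_m\in I$ such that $0,W(t_1),\ldots,W(t_m)$ are at mutual $L^2$-distances at least $\sqrt v/4$.*

PROOF. In the $i$th gap choose a compact interval of $\rho$-measure $v/2$, and let $t_i$ be a $\rho$-midpoint of it. Let $k_i\in\mathcal D$ vanish outside this interval and have $\rho$-derivative $1$ on its first half and $-1$ on its second half. Then $k_i(t_i)=v/4$ and $\|k_i\|_{\mathcal H}^2\le v/2+v/16<v$. For $l\ne i$,
$$
\|G_{t_i}-G_{t_l}\|_{\mathcal H}\ge\frac{k_i(t_i)-k_i(t_l)}{\|k_i\|_{\mathcal H}}\ge\frac{\sqrt v}4.
$$
The same bound holds for $\|G_{t_i}\|_{\mathcal H}$. $\square$

PROOF OF THEOREM 7.1. Under (iii), both endpoints are negligible by Lemma 5.3. By monotonicity, $\sqrt n\Delta$ then tends to zero in probability, uniformly outside $I$. Theorem 6.1 gives (i) with the stated limit.

The alternatives $F+g/\sqrt n$ are contiguous, so asymptotic tightness persists under them. The expansion in Theorem 6.1 and Le Cam's third lemma show that the limit of $\sqrt n\Delta(t)$ is shifted by $\langle G_t,g\rangle_{\mathcal H}=g(t)$. Hence $F_n$ is regular, with the efficient influence function, and (ii) holds.

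Conversely, under (i), Theorem 6.1 shows that $W$ has a tight version in $\ell^\infty(I)$. The same is true under (ii). Indeed, by the convolution theorem ([11], Theorem 3.11.2), the limit of a regular sequence is a sum of two independent tight elements, one of which is Gaussian with the efficient covariance. In either case, Lemma 7.3 and the second form of Sudakov's minoration give (iii). $\square$

PROOF OF THEOREM 7.2. The upper bound follows by integrating (5). Lemma 7.3 and the first form of Sudakov's minoration give
$$
\sup_{D\subset I\text{ finite}}E\max_D|W|\ge c\sqrt\Gamma.
$$
The lower bound for $F_n$ now follows from Theorem 6.1 and Fatou's lemma. For each finite $D$, the local asymptotic minimax theorem ([11], Theorem 3.11.5) bounds the minimax risk in the statement from below by $E\max_D|W|$. This proves the assertion for $\widetilde F_n$.

Finally, a separable Gaussian process that is bounded with positive probability has an integrable supremum (see [7], Chapter 3). So if $\Gamma=\infty$, then $\sup_I|W|=\infty$ almost surely. Convergence of the finite-dimensional distributions then gives $\sqrt n\|\Delta\|\to\infty$ in probability. $\square$

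EXAMPLE. Let $T$ be uniform on $[0,1]$, let $P(L\le t)=t^\beta$ on $[0,1]$, and let $R=L+L^\gamma$, where $\beta>0$ and $\gamma\ge1$. Put $\alpha=\beta+\gamma-1\ge\beta$. Near 1, $K$ is bounded away from zero. Near 0, the densities of $\rho$ and $\mu$ have exact orders $t^{-\alpha}$ and $t^{\beta-2}$.

Suppose $\alpha+\beta<2$, so that $\beta<1$, and let $(a,b)\subset(0,1/2)$ be a $v$-gap. Then $a>0$, because $\mu$ is infinite near 0. If $b\le2a$, the two inequalities defining a gap give $v^2=O(a^{2-\alpha-\beta})$. If $b>2a$, then $\mu(a,2a)\le1/v$ gives $v=O(a^{1-\beta})$. Thus $a$ is at least a fixed power of $v$ for small $v$, and $N(v)$ grows at most polynomially in $1/v$.

Suppose instead that $\alpha+\beta\ge2$, so that $\alpha\ge1$. For a small fixed $w$, the intervals $(t,t+wt^\alpha)$ have $\rho$-measure of order $w$ and $\mu$-measure $O(w)$ as $t\downarrow0$. So $N(v)=\infty$ for small $v$.

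Weak convergence on the half-line therefore holds exactly when $2\beta+\gamma<3$, whereas $\int dF/K$ is finite only when $\beta+\gamma<2$. For $\beta=1/4$ and $\gamma=2$, the estimator is efficient in the supremum norm although the integral diverges polynomially. For $L$ uniform and $R=2L$, it is efficient at every interior point, yet $\sqrt n\|F_n-F\|\to\infty$ in probability.

REMARK. The upper bounds and the convergence statements extend to an $F$ with atoms by stretching each atom into an interval. Put $m(t)=t+F(t)$ and replace $(T,L,R)$ by
$$\big(m(T)-UF\{T\},\ m(L),\ m(R)\big),$$
where $U$ is independent and uniform on $(0,1)$. The new lifetime has a continuous law, and $A$ and $\int dF/K$ are unchanged. Transport $F_n$ by $m$, sharing the mass of each exactly observed value equally among the corresponding new observations. The resulting distribution satisfies Lemma 2.1, and its error at $m(t)$ is $F_n(t)-F(t)$. The upper bounds and convergence statements thus apply, with (2), $N$ and $\Gamma$ read in the stretched model. We claim the necessity of (3) and the lower bounds only for continuous $F$.
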